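\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\title{The exact width and line shape of the Fano resonance in a metallic grating with two close slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a perfectly conducting grating in which each period contains two slits of width $\eps$ whose centres are $\ell\eps$ apart. Lin and Zhang showed that this grating has narrow resonances with imaginary part $O(\eps^2)$, and argued that they produce Fano anomalies throughout the radiation continuum. We determine the imaginary part asymptotically, with its constant. Its true order is $\eps^3$, or $\ell^2\eps^3$ when $\ell$ is allowed to grow. The formula holds uniformly over the Brillouin zone and through the Rayleigh cut-offs. For fixed $\ell$ the largest imaginary part over the zone has order $\eps^3|\ln\eps|$ or $\eps^{5/2}$, depending on the period. We also prove an explicit Fano formula for the transmission, with any number of propagating orders. Away from the cut-offs the anomaly reaches total transmission and total reflection when one order propagates, has a dip of known positive height when several do, and is absent at normal incidence.
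\end{abstract}

\section{Introduction}

A narrow resonance that interferes with a broad background produces the asymmetric spectral line described by Fano \cite{fano}. In a grating, the usual source of such a resonance is an embedded eigenvalue, which is protected by symmetry at normal incidence and leaves the real axis when the symmetry is broken \cite{bs,st}. This mechanism is typically limited to frequencies at which a single diffraction order propagates. A second mechanism is to place several slits close together in each period. Modes in which neighbouring slits oscillate in opposite phase then radiate weakly, and they are known in optics as phase resonances \cite{sd}.

Lin and Zhang \cite{lz} gave a mathematical treatment of the second mechanism for two slits per period. They located the narrow resonances and bounded their width from above. The exact width, which determines the quality factor, was not found there, and the line shape was explained by a formal argument. We settle both questions in this paper.

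\subsection{Problem setup}

The conductor fills the slab $0<x_2<1$ and is perforated with period $d>1$. The two slits in the reference period are $\eps J_\pm\times(0,1)$, where
$$J_\pm=\Big(\pm\frac\ell2-\frac12,\ \pm\frac\ell2+\frac12\Big),\qquad J=J_-\cup J_+,\qquad \ell>1 .$$
Their centres are a distance $h=\ell\eps$ apart. Let $b=2\pi/d$, let $\kappa\in[-b/2,b/2]$ be the Bloch wavenumber, and put
$$\kappa_n=\kappa+nb,\qquad \zeta_n=\sqrt{k^2-\kappa_n^2},\qquad \Z_1=\{n:\ |\kappa_n|<k\}.$$
For $k>0$, the root $\zeta_n$ is positive if $n\in\Z_1$ and is a positive multiple of $i$ if $|\kappa_n|>k$. The numbers $|\kappa_n|$ are the Rayleigh cut-offs.

For a wave incident in the order $\nu\in\Z_1$, the TM field $u$ is locally $H^1$ and $\kappa$-quasi-periodic. It solves $\Delta u+k^2u=0$ outside the conductor with the Neumann boundary condition, and
\begin{equation}\label{rad}
\begin{aligned}
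u&=e^{i\kappa_\nu x_1-i\zeta_\nu(x_2-1)}+\sum_n r_ne^{i\kappa_nx_1+i\zeta_n(x_2-1)}&&(x_2>1),\\
u&=\sum_n t_ne^{i\kappa_nx_1-i\zeta_nx_2}&&(x_2<0).
\end{aligned}
\end{equation}
The transmitted power is $|T|^2=\sum_{n\in\Z_1}(\zeta_n/\zeta_\nu)|t_n|^2$. A resonance is a complex $k$ at which there is a nonzero solution without incident wave, the $\zeta_n$ being continued analytically.

We fix $d$ and an integer $m\ge1$, and work near $k=m\pi$ with $h$ small. Unless stated otherwise, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend on $d$ and $m$ but not on $\eps$, $\ell$ or $\kappa$.

\subsection{Earlier results for weakly and strongly coupled slits}

For slits a fixed distance apart, Lin, Shipman and Zhang \cite{lsz} found embedded eigenvalues at $\kappa=0$. They proved that a Fano anomaly appears for small $\kappa\ne0$ when one order propagates, with resonances of imaginary part $O(\kappa^2\eps)$.

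For fixed $\ell$, and away from the cut-offs, Lin and Zhang \cite[Theorem 3.4 and Proposition 3.5]{lz} found two resonances near $m\pi$. The broad one, $k_m^{(1)}$, has imaginary part of order $\eps$. The narrow one, $k_m^{(2)}$, is expanded with an error $O(\eps^2)$, and satisfies
\begin{equation}\label{old}
\Im k_m^{(2)}=O(|\kappa|\eps^2)\ \text{ if }\Z_1=\{0\},\qquad \Im k_m^{(2)}=O(\eps^2)\ \text{ otherwise}.
\end{equation}
Their account of the Fano anomaly uses a phase relation between the two slits for which they give numerical evidence \cite[Section 4.1]{lz}. We know of no later improvement of \eqref{old}.

The exponent $3$ obtained below is the one found by Babadjian, Bonnetier and Triki \cite{bbt} for two close cavities in a non-periodic conductor. Zhou and Lu \cite{zl} treat finitely many slits at fixed distances. Ammari, Davies, Hiltunen, Lee and Yu \cite{adhly} obtain Fano asymptotics for arrays of high-contrast dimers at low frequency.

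\subsection{Width and line shape of the narrow resonance}

When $m\pi$ stays away from the cut-offs, our result reads
\begin{equation}\label{simple}
\Im k_m^{(2)}=-\frac{4m\pi p^2}{d}\,\eps^3\sum_{n\in\Z_1}\frac{\kappa_n^2}{\zeta_n}\ \Big(1+O\Big(\frac1{|\ln h|}\Big)\Big).
\end{equation}
Here $p=p(\ell)$ is a static dipole moment, and $|p-\ell/2|\le\sqrt\ell/5$. So neither bound in \eqref{old} is attained for $\kappa\neq0$. The formula is uniform in $\ell>1$, and therefore connects almost touching slits with the weakly coupled regime.

Theorem \ref{main} is more precise. It replaces $\kappa_n^2$ by $|\kappa_n-\mu|^2$, where $\mu$ is an explicit complex mean of the $\kappa_n$. The resulting formula holds for every $\kappa$, including the cut-offs, and for fixed $\ell$ its relative error is $O(\eps|\ln\eps|)$ if $md\notin\Z$ and $O(\eps^{1/2})$ if $md\in\Z$. From it we find when $k_m^{(2)}$ is an embedded eigenvalue, and how wide it can be (Proposition \ref{orders}). The order $\eps^2$ never occurs for fixed $d$ and $\ell$, but it does occur when $d$ is tuned to $\eps$ (Proposition \ref{tuned}). Theorem \ref{fanothm} gives the line shape with the same uniformity.

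The results have two limitations. The index $m$ is fixed, in line with the assumption $k=O(1)$ of \cite{lz}. When $md\in\Z$, we cover all $\kappa$ only for $\ell\ll\eps^{-1/2}$. We add nothing about $k_m^{(1)}$.

We use the integral formulation of \cite{lsz,lz}, and reduce it to one scalar equation by the projection method of Feshbach \cite{fesh}. The main new step is to approximate the regular part of the periodic Green function by a plane wave $\beta e^{i\mu x}$ instead of a constant. This removes the $O(\eps)$ remainder responsible for \eqref{old}, even where the Green function blows up. The width is then computed from the radiated energy. Section \ref{s2} sets up the integral equation, Section \ref{s3} treats the resonances, and Section \ref{s4} treats the transmission.

\section{Boundary-integral formulation and asymptotic analysis}\label{s2}

By symmetry about $x_2=1/2$, the solution of \eqref{rad} is the half-sum of an even and an odd solution, each having the given incident wave above the slab. We call the parity of $\sin m\pi x_2$ \emph{resonant}. A solution of either parity is described by the density
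$$\varphi(X)=\eps\,\partial_{x_2}u(\eps X,1),\qquad \varphi\in V:=\tilde H^{-1/2}(J_-)\times\tilde H^{-1/2}(J_+).$$
Let $\langle\cdot,\cdot\rangle$ be the bilinear pairing of $V$ with $V'=H^{1/2}(J_-)\times H^{1/2}(J_+)$, and let $f\otimes f$ be the map $\varphi\mapsto\langle\varphi,f\rangle f$. Let $1_\pm$ be the indicator of $J_\pm$ and let $s=1_+-1_-$. Denote by $c_q^\pm$, $q\ge1$, the nonconstant normalized Neumann cosines on $J_\pm$. We use the following norm, which is equivalent to the usual one (see \cite{mclean} for these spaces):
$$\|\varphi\|^2=\sum_\pm|\langle\varphi,1_\pm\rangle|^2+\langle\mathcal I\varphi,\bar\varphi\rangle,\qquad \mathcal I=\sum_{\pm,\,q\ge1}\frac1{q\pi}\,c_q^\pm\otimes c_q^\pm .$$
Put
$$\hat\varphi(\xi)=\langle\varphi,e^{-i\eps\xi X}\rangle,\qquad w_n=\frac{i}{d\zeta_n},\qquad G(x)=\sum_nw_ne^{i\kappa_nx}.$$
For real $k$ we have $w_n=i|w_n|$ if $n\in\Z_1$, and $w_n>0$ otherwise.

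Above the slab, the field is the sum of the incident wave, its mirror reflection, and $-\sum_nw_n\hat\varphi(\kappa_n)e^{i\kappa_nx_1+i\zeta_n(x_2-1)}$. Separating variables in the slits and matching the traces of $u$ gives, as in \cite[Section 2]{lz}, the equivalent equation
\begin{equation}\label{bie}
\mathcal T\varphi=2e^{i\kappa_\nu\eps X},\qquad
\mathcal T=\mathcal G+\frac\lambda2(1\otimes1+s\otimes s)+\sum_{\pm,\,q\ge1}\lambda_q\,c_q^\pm\otimes c_q^\pm .
\end{equation}
The operator $\mathcal G$ has kernel $G(\eps(X-Y))$. With $\omega_q=\sqrt{(q\pi/\eps)^2-k^2}$, the number $\eps\omega_q\lambda_q$ equals $\coth(\omega_q/2)$ for the even parity and $\tanh(\omega_q/2)$ for the odd one. Hence the last sum in \eqref{bie} is $\mathcal I+O(\eps^2)$. For the resonant parity,
$$\lambda(k)=\frac1{\eps k}\tan\frac{k-m\pi}2 .$$
For the other parity $\lambda$ is replaced by $\tilde\lambda=-(\eps k)^{-1}\cot\frac{k-m\pi}2$, and we denote the operator by $\tilde{\mathcal T}$.

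Two elementary estimates will be used repeatedly. First, a kernel $f(\eps(X-Y))$ defines an operator $V\to V'$ of norm
\begin{equation}\label{ker}
\lesssim\sup_{|x|\le2h}\big(|f(x)|+h|f'(x)|\big).
\end{equation}
Indeed, on each pair of slits it agrees with a compactly supported $C^1$ function of $X-Y$, and the Fourier transform of such a function is $O((1+|\xi|)^{-1})$. Second, $\hat\varphi(\xi)=O(\|\varphi\|)$ for complex $|\xi|\le1/h$, so that
\begin{equation}\label{der}
\hat\varphi^{(r)}(\xi)=O(h^r\|\varphi\|)\qquad(|\xi|\le1/(2h),\ r\le3).
\end{equation}

We begin with the static operator $\mathcal S=\mathcal E+\mathcal I$, where $\mathcal E$ has kernel $-\frac1\pi\ln|X-Y|$. Let $V_{00}$ be the space of densities with $\langle\varphi,1_+\rangle=\langle\varphi,1_-\rangle=0$.

\begin{lem}\label{static}
The operator $\mathcal S$ is bounded and coercive on $V_{00}$, uniformly in $\ell$. There are a real even density $\phi_e$ and a real odd density $\phi_o$, both of norm $O(1)$, such that
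$$\langle\phi_e,1\rangle=\langle\phi_o,s\rangle=1,\qquad\mathcal S\phi_e=\sigma_e1,\qquad\mathcal S\phi_o=\sigma_os .$$
The constants $\sigma_e$, $\sigma_o$ and $p:=\langle\phi_o,X\rangle$ depend only on $\ell$, and
$$\sigma_o-\sigma_e=\frac{\ln\ell}\pi+O(1),\qquad\sigma_o\asymp1+\ln\ell,\qquad\Big|p-\frac\ell2\Big|\le\frac{\sqrt\ell}5 .$$
In particular $\eps p\asymp h$.
\end{lem}

\pf If $\langle\varphi,1\rangle=0$, then
\begin{equation}\label{logen}
\langle\mathcal E\varphi,\bar\varphi\rangle=\frac1{2\pi}\int_{\mathbb R}|\hat\varphi(\xi)|^2\frac{d\xi}{|\xi|}\ge0 .
\end{equation}
This gives coercivity. The operator $\mathcal S'=\mathcal S+\frac{\ln\ell}{2\pi}(1\otimes1-s\otimes s)$ is bounded uniformly in $\ell$. For $\ell\ge2$ this holds because its kernel between different slits, $-\frac1\pi\ln(|X-Y|/\ell)$, is bounded in $C^1$. For $\ell\le2$ it is the mapping property of the logarithmic kernel on a fixed interval.

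By the Lax--Milgram lemma there are unique $\phi_e\in\frac12+V_{00}$ and $\phi_o=\frac s2+\varphi_o$, $\varphi_o\in V_{00}$, whose images under $\mathcal S$ annihilate $V_{00}$. They have bounded norms. By uniqueness they are real and have the stated parities, so their images are multiples of $1$ and $s$. The bound on $\mathcal S'$ gives $\sigma_e=-\frac{\ln\ell}{2\pi}+O(1)$ and $\sigma_o=\frac{\ln\ell}{2\pi}+O(1)$.

To estimate $p$, write $\mathcal E[\varphi]=\langle\mathcal E\varphi,\varphi\rangle$. Jensen's inequality gives
$$\mathcal E[s/2]=\frac1{2\pi}\Big(\frac32+\int_0^1\!\!\int_0^1\ln(\ell+X-Y)\,dX\,dY\Big)\le\frac{3/2+\ln\ell}{2\pi}\le\frac{3\ell}{4\pi}.$$
Since $\langle\mathcal S\phi_o,\varphi_o\rangle=0$ and $\mathcal Is=0$,
$$\langle\mathcal I\varphi_o,\varphi_o\rangle=\tfrac14\mathcal E[s/2]-\mathcal E[s/4+\varphi_o]\le\frac{3\ell}{16\pi}.$$
Also $\langle X,c_q^\pm\rangle^2$ equals $8/(q\pi)^4$ for odd $q$ and $0$ for even $q$. By the Cauchy--Schwarz inequality,
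$$|p-\ell/2|^2=\langle\varphi_o,X\rangle^2\le\frac{3\ell}{16\pi}\cdot\frac{16}{\pi^3}\sum_{q\text{ odd}}q^{-3}<\frac\ell{25}.$$
Finally, \eqref{der} gives $|\hat\phi_o(\xi)|\asymp h|\xi|$ for $|\xi|\le c/h$. By \eqref{logen}, $\sigma_o\ge\mathcal E[\phi_o]\gtrsim1$. \qed

Let $k_0$ be the root of $\sigma_o+\lambda(k)/2=0$ near $m\pi$. It depends on neither $d$ nor $\kappa$. Since $\eps\sigma_o\lesssim h$,
\begin{equation}\label{k0}
k_0=\frac{m\pi}{1+4\sigma_o\eps}+O(\eps h^2),\qquad m\pi-k_0\asymp\eps\sigma_o,\qquad
\frac{\lambda'(k)}2=\frac{1+O(h)}{4m\pi\eps}\quad(|k-k_0|\le\eps).
\end{equation}

Next we expand the Green function. Fix $N$ with $(N+\frac12)b\ge2(m\pi+1)$, and define
\begin{equation}\label{g01}
g_0=-\frac{\ln b}\pi+w_0+\sum_{n\ne0}\Big(w_n-\frac1{2\pi|n|}\Big),\qquad
g_1=-\frac\kappa\pi+\lim_{M\to\infty}\sum_{|n|\le M}\kappa_nw_n .
\end{equation}

\begin{lem}\label{green}
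Let $k,\kappa$ be complex with $|k-m\pi|\le1$ and $|\kappa|\le b/2$, and take any choice of nonzero roots $\zeta_n$ for $|n|\le N$. Then $g_0^N=g_0-\sum_{|n|\le N}w_n$ and $g_1^N=g_1-\sum_{|n|\le N}\kappa_nw_n$ are analytic and bounded. For real $0<|x|\le d/2$,
$$G(x)=-\frac1\pi\ln|x|+\sum_{|n|\le N}w_ne^{i\kappa_nx}+g_0^N+ig_1^Nx+\varrho(x),\qquad|\varrho|+|x\varrho'|\lesssim x^2\ln\frac d{|x|}.$$
\end{lem}

The proof is in the appendix. The two quantities that govern the problem are
\begin{equation}\label{betamu}
\beta=\frac1\pi\ln\frac1\eps+\sigma_e+\frac\lambda2+g_0,\qquad\mu=\frac{g_1}\beta .
\end{equation}
Put $L=|\ln h|$. For $|k-k_0|\le\eps$, the two lemmas and \eqref{k0} give
\begin{equation}\label{bexp}
\beta=\frac L\pi+\sum_{|n|\le N}w_n+O(1),\qquad g_1=\sum_{|n|\le N}\kappa_nw_n+O(1).
\end{equation}

\section{The narrow resonances of the scattering problem}\label{s3}

\subsection{The resonance condition}

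Given a real $\kappa$, let $|\kappa_j|$ be a cut-off nearest to $k_0$, and set
$$\Delta=\min_{n\ne j}\big||\kappa_n|-k_0\big|,\qquad W=L+\Delta^{-1/2},\qquad\eta=hW .$$
The nearest cut-off does not enter $W$. If $\Delta<b/2$, the two nearest cut-offs come from $\kappa_n$ of opposite signs, so their mean lies in $\frac b2\Z$. Hence in all cases $\Delta\ge\operatorname{dist}(k_0,\frac b2\Z)$. As $m\pi=md\cdot\frac b2$, it follows from \eqref{k0} that
\begin{equation}\label{W}
\Delta\gtrsim1,\ \ W\asymp L\quad\text{if }md\notin\Z;\qquad\Delta\gtrsim\eps,\ \ W\lesssim L+\eps^{-1/2}\quad\text{if }md\in\Z .
\end{equation}
\emph{From now on $h$ and $\eta$ are assumed smaller than a constant depending on $d$ and $m$.} By \eqref{W}, this holds for all $\kappa$ once $h$ is small, provided that $\ell\eps^{1/2}$ is also small when $md\in\Z$.

We call a possibly complex pair $(k,\kappa)$, with a choice of the roots $\zeta_n$, \emph{admissible} if
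$$|k-k_0|\le\eps,\qquad w_n=O(W)\ \ (n\ne j),\qquad|\beta|\gtrsim W+|w_j| .$$
For complex $\kappa$, the values of $j$ and $W$ are those of the real Bloch wavenumber under study. Write $\check\varphi(X)=\varphi(-X)$, and define
$$B(\varphi,\psi)=\langle\mathcal T\varphi,\check\psi\rangle,\qquad D(\varphi)=-i\langle\varphi,s\rangle,\qquad V_0=\ker D .$$
The bilinear form $B$ is symmetric, because $\mathcal G$ has a difference kernel and the remaining terms of $\mathcal T$ are symmetric and commute with reflection. Equation \eqref{bie} says that $B(\varphi,\psi)=2\hat\psi(\kappa_\nu)$ for all $\psi\in V$.

\begin{lem}\label{red}
At an admissible point, $\beta(\mu-\kappa_j)=O(W)$ and $\mu=O(1)$. There are unique $\phi\in V$ and $\chi\in V_0$ such that
$$D(\phi)=1,\qquad B(\phi,\psi)=0,\qquad B(\chi,\psi)=\hat\psi(\kappa_\nu)\qquad\text{for all }\psi\in V_0 .$$
With $F=B(\phi,\phi)$, and for bounded $\xi$,
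\begin{align}
F&=\sigma_o+\lambda/2+O(h^2W),\label{F}\\
\hat\phi(\xi)&=\eps p\,(\xi-\mu)\big(1+O(h^2W)\big)+O(h^2W/|\beta|),\label{phi}\\
\hat\chi(\xi)&=\beta^{-1}\big(1+O(h^2)\big)+O(h^2|\xi-\mu|).\label{chi}
\end{align}
The operator $\mathcal T$ has a nontrivial kernel exactly when $F=0$, and the kernel is then spanned by $\phi$. If $F\ne0$, the solution of \eqref{bie} is
\begin{equation}\label{sol}
\varphi=2\chi+2\hat\phi(\kappa_\nu)\,\phi/F .
\end{equation}
\end{lem}

\pf \emph{Step 1: the plane-wave approximation.} By \eqref{bexp}, both $\beta-w_j$ and $g_1-\kappa_jw_j$ are $O(W)$. This proves the first assertion. Put
$$K(x)=G(x)+\tfrac1\pi\ln|x|+\beta-g_0 ,$$
so that $K(0)=\beta$ and $K'(0)=i\mu\beta$. By Lemma \ref{green}, $K(x)-\beta e^{i\mu x}=f(x)+\varrho(x)$, where $f$ is entire and $f(0)=f'(0)=0$. For complex $|x|\le1$,
$$f(x)=\beta\,(e^{i\kappa_jx}-e^{i\mu x})+O(W)=O(W).$$
By Cauchy's estimates and \eqref{ker}, the kernel $f+\varrho$ gives an operator of norm $O(h^2W)$.

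Up to $O(\eps^2)$, the operator $\mathcal T$ is the sum of $\mathcal S_0:=\mathcal S-\sigma_e1\otimes1$, of $\frac\lambda2s\otimes s$, and of the operator with kernel $K(\eps(X-Y))$. Therefore
$$B(\varphi,\psi)=\langle\mathcal S_0\varphi,\check\psi\rangle+\tfrac\lambda2D(\varphi)D(\psi)+\beta\hat\varphi(\mu)\hat\psi(\mu)+R(\varphi,\psi),\qquad\|R\|\lesssim h^2W .$$

\emph{Step 2: block-diagonal coordinates.} By \eqref{der} and parity, for bounded $\xi$,
$$\hat\phi_e=1+O(h^2),\qquad\hat\phi_e'=O(h^2),\qquad i\hat\phi_o'=\eps p+O(h^3).$$
Put $\psi_0=\phi_e/\hat\phi_e(\mu)$, $\Pi\varphi=\varphi-\hat\varphi(\mu)\psi_0$ and $\psi_1=\Pi(i\phi_o)$. Every density can be written uniquely as
$$\varphi=\alpha\psi_0+\delta\psi_1+\Pi\varphi_0,\qquad\alpha=\hat\varphi(\mu),\quad\delta=D(\varphi),\quad\varphi_0\in V_{00},$$
and $\|\varphi\|\asymp|\alpha|+|\delta|+\|\varphi_0\|$. Let $\psi$ have coordinates $(\alpha',\delta',\varphi_0')$. Since $\mathcal S_0\psi_0=0$ and $\mathcal S_0\psi_1=i\sigma_os$,
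\begin{equation}\label{diag}
B(\varphi,\psi)=\beta\alpha\alpha'+(\sigma_o+\lambda/2)\,\delta\delta'+\langle\mathcal S\varphi_0,\check\varphi_0'\rangle+R(\varphi,\psi).
\end{equation}
At $\xi=\mu$ the transform of $\psi_0$ equals $1$, and those of $\psi_1$ and $\Pi\varphi_0$ vanish. Integrating their derivatives from $\mu$ to $\xi$, we obtain
\begin{equation}\label{hat}
\hat\varphi(\xi)=\alpha\big(1+O(h^2)\big)+\delta\,\eps p\,(\xi-\mu)\big(1+O(h^2)\big)+O\big(h|\xi-\mu|\,\|\varphi_0\|\big).
\end{equation}

\emph{Step 3: inversion on $V_0=\{\delta=0\}$.} Let $f_1\in\mathbb C$ and $f_0\in V_{00}'$. The form $\langle\mathcal S\varphi_0,\check\varphi_0'\rangle$ is uniformly invertible by Lemma \ref{static}, and $|\beta|\gtrsim1$. By \eqref{diag} and a Neumann series, there is a unique $\varphi\in V_0$ with $B(\varphi,\psi)=f_1\alpha'+f_0(\varphi_0')$ for all $\psi\in V_0$. With $e=h^2W(|f_1|/|\beta|+\|f_0\|)$, it satisfies
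$$\beta\alpha=f_1+O(e),\qquad\|\varphi_0\|\lesssim\|f_0\|+e .$$

For $\phi-\psi_1$ the right-hand side is $-R(\psi_1,\cdot)$. Hence $\alpha=O(h^2W/|\beta|)$ and $\|\varphi_0\|=O(h^2W)$, and \eqref{hat} gives \eqref{phi}. Moreover $F=B(\phi,\psi_1)=\sigma_o+\lambda/2+R(\phi,\psi_1)$, which gives \eqref{F}.

For $\chi$, \eqref{hat} shows that $f_1=1+O(h^2)$ and $\|f_0\|\lesssim h$. Then $e\lesssim h^2$, and \eqref{chi} follows. The last assertions hold because $V=V_0\oplus\mathbb C\phi$ is a $B$-orthogonal decomposition. \qed

The definitions of $\phi$ and $F$ do not involve the coordinates, so $F$ and $\hat\phi(\kappa_n)$ are analytic on any open set of admissible points. The next lemma supplies such sets.

\begin{lem}\label{window}
Let $\rho=c_0\eps$, where $c_0>0$ is a sufficiently small constant.
\begin{itemize}
\item[(A)] If $\big||\kappa_j|-k_0\big|>4\rho$, every $k$ with $|k-k_0|<2\rho$ is admissible, the roots being continued from $k_0$.
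\item[(B)] Otherwise put $k=|\kappa_j|+z^2$ and $\zeta_j=z\sqrt{k+|\kappa_j|}$. Every $z$ with $0<|z|^2<20\rho$ is admissible, and there $|\kappa-\mu|\ge b/2$.
\end{itemize}
\end{lem}

\pf By \eqref{k0} and \eqref{W} we may assume $100\rho\le\min(\eps,\Delta,m\pi-k_0)$. Then $|w_n|\lesssim\Delta^{-1/2}$ for $n\ne j$ and $|k-k_0|\le24\rho$, with a constant independent of $c_0$.

In case (A), $k-|\kappa_n|=(k_0-|\kappa_n|)(1+\theta_n)$ with $|\theta_n|\le\frac12$. So $|w_n(k)|\asymp|w_n(k_0)|$, and $-\pi/8\le\arg w_n\le5\pi/8$. Taking the real part of $e^{-i\pi/4}\beta$ in \eqref{bexp}, we find
$$|\beta|\gtrsim L+\sum_{|n|\le N}|w_n|\gtrsim W+|w_j| .$$

In case (B), $|w_j|\gtrsim(c_0\eps)^{-1/2}$, while $\beta-w_j$ and $g_1-\kappa_jw_j$ are $O(W)=O(\eps^{-1/2})$. For small $c_0$ this gives $|\beta|\asymp|w_j|\ge W$ and $|\mu-\kappa_j|\le b/2$. Finally $j\ne0$, because $|\kappa|\le\pi/d<m\pi$. Thus $|\kappa_j-\kappa|\ge b$. \qed

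In case (B), the functions $\mu$ and $F$ are bounded, so they extend analytically to $z=0$. Real frequencies correspond to $z\in[0,\infty)\cup i[0,\infty)$. In both cases the resonances of resonant parity in the disc $|k-k_0|<\rho$ are the zeros of $F$.

\subsection{Asymptotic expansion of the resonances}

For real $k$ with $|k-k_0|\le\rho$, and vectors indexed by $\Z_1$, define
$$\|y\|_w^2=\sum_{n\in\Z_1}|w_n||y_n|^2,\qquad a_n=\hat\phi(\kappa_n),\qquad v_n=\kappa_n-\mu,\qquad\Lambda=\|v\|_w^2 .$$
Since $d>1$, we always have $0\in\Z_1$ and $|w_0|\asymp1$. At a cut-off, $\Lambda$ is defined by continuity. This is possible because $|w_j||v_j|^2\lesssim W^2/|w_j|\to0$ there.

\begin{lem}\label{energy}
For such $k$,
\begin{equation}\label{rel}
\|a-\eps p\,v\|_w\lesssim\eta h\,\Lambda^{1/2},\qquad\Im F=\|a\|_w^2=\eps^2p^2\Lambda\,(1+O(\eta)).
\end{equation}
Moreover $\Lambda\lesssim W$. If $\Z_1\ne\{0\}$, or in case (B), then $\Lambda\gtrsim1$. If $\Z_1=\{0\}$, then $\Lambda\asymp\kappa^2/(b-k)^2$.
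\end{lem}

\pf By continuity we may assume that $k$ is not a cut-off. The density $\phi^*(X)=\overline{\phi(-X)}$ has $D(\phi^*)=1$. Therefore $F=B(\phi,\phi^*)=\langle\mathcal T\phi,\bar\phi\rangle$, and the imaginary part of this is $\sum_n\Im w_n\,|\hat\phi(\kappa_n)|^2=\|a\|_w^2$. So the second statement in \eqref{rel} follows from the first.

For $n\ne j$ we have $|w_n||v_n|^2\lesssim W$, and $|w_j||v_j|^2\lesssim|w_j|W^2/|\beta|^2\lesssim W$. Hence $\Lambda\lesssim W$. If two orders propagate, one of them has $|v_n|\ge b/2$, and so $\Lambda\gtrsim1$. In case (B) the same bound follows from $|v_0|\ge b/2$. Since $\sum_{\Z_1}|w_n|=\Im\beta\le|\beta|$, \eqref{phi} gives
$$\|a-\eps p\,v\|_w\lesssim h^2W\big(h\Lambda^{1/2}+|\beta|^{-1/2}\big).$$
This proves \eqref{rel} whenever $\Lambda\gtrsim1$.

It remains to treat $\Z_1=\{0\}$. By symmetry assume $\kappa\ge0$. Then $k<b-\kappa$, which forces $m=1$ and $d\le2$. The terms with $|n|\ge2$ in \eqref{g01} are analytic in $\kappa$ and bounded, and their contribution to $g_1$ is odd in $\kappa$. Hence
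\begin{equation}\label{D1}
\beta(\kappa-\mu)=\kappa\beta-g_1=\kappa\big(L/\pi+O(1)\big)+b\,(w_{-1}-w_1).
\end{equation}
This number is real, because $w_0$ has cancelled. From $|\zeta_1|^2-|\zeta_{-1}|^2=4b\kappa$ and $|\zeta_1|^2\asymp b-k$ we get $w_{-1}-w_1\asymp w_{-1}\kappa/(b-k)$. Also $|\beta|\asymp L+w_{-1}$. If $d<2$, then $b-k\asymp1$. If $d=2$, then $b-k\lesssim h$ and $w_{-1}\gtrsim h^{-1/2}\gtrsim L$. In both cases
$$\Lambda^{1/2}\asymp|\kappa-\mu|\asymp\kappa/(b-k).$$

We may now assume $\kappa\le(b-k)/8$, so that $W\asymp L+(b-k)^{-1/2}$. Keep $k$ fixed and let the Bloch wavenumber range over the complex disc of radius $(b-k)/4$ about $0$. There $\Re w_{\pm1}\asymp|w_{\pm1}|\asymp(b-k)^{-1/2}$, and the other $w_n$ are bounded. So these points are admissible. By \eqref{phi}, the analytic function $a_0-\eps p\,v_0$ is $O(h^2)$ on the disc. It vanishes at the centre, where $g_1=0$ and $\phi$ is odd by uniqueness. The Schwarz lemma gives
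$$|a_0-\eps p\,v_0|\lesssim h^2\kappa/(b-k)\asymp h^2\Lambda^{1/2},$$
which proves \eqref{rel}. \qed

By \eqref{k0} and \eqref{F}, the continuous function $\Re F$ has a real zero
\begin{equation}\label{kstar}
k_*=k_0+O(\eps h^2W)=\frac{m\pi}{1+4\sigma_o\eps}+O(\eps h^2W).
\end{equation}
We fix one such zero. In case (B) we must also specify a sheet, and we take the one adjacent to $k_*$. Thus the disc is cut along the real ray that starts at $|\kappa_j|$ and points away from $k_*$. In terms of $z$ this is the half-plane $\Re(z\bar z_*)\ge0$, where $z_*$ corresponds to $k_*$; if $z_*=0$ we take $\Re z\ge0$. This closed half-plane contains all real frequencies. Define
\begin{equation}\label{gamma}
\gamma(k)=4m\pi p^2\eps^3\Lambda(k)=\frac{4m\pi p^2}d\,\eps^3\sum_{n\in\Z_1}\frac{|\kappa_n-\mu|^2}{\zeta_n}.
\end{equation}

\begin{thm}\label{main}
Let $h$ and $\eta$ be sufficiently small. There is exactly one resonance $k_m^{(2)}$ of resonant parity in the disc $|k-k_0|<\rho$. It is simple, and
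\begin{equation}\label{mainf}
k_m^{(2)}=k_*-i\,\gamma(k_*)\,\big(1+O(\eta)\big),
\end{equation}
uniformly in $\ell>1$ and $\kappa\in[-b/2,b/2]$, with no exception at the cut-offs.
\end{thm}

\pf Put $\Gamma=4m\pi\eps\Im F(k_*)$. By Lemma \ref{energy}, $\Gamma=\gamma(k_*)(1+O(\eta))$ and $\Gamma\lesssim\eps h^2W\ll\rho$. We claim that for $|k-k_0|\le\rho$,
\begin{equation}\label{lin}
4m\pi\eps F(k)=k-k_*+i\Gamma+O\big(\eta(|k-k_*|+\Gamma)\big).
\end{equation}
Let $\Sigma=F-\sigma_o-\lambda/2$, which is $O(h^2W)$ by \eqref{F}. In view of \eqref{k0}, it suffices to bound $\eps|\Sigma(k)-\Sigma(k_*)|$ by the error term in \eqref{lin}.

In case (A), Cauchy's estimate gives $\eps|\Sigma'|\lesssim h^2W\le\eta$, which is enough. In case (B) it gives $|d\Sigma/dz|\lesssim h^2W\eps^{-1/2}$ for $|z|^2\le5\rho$. On our sheet $|z-z_*|\le|z+z_*|$, and so $|z-z_*|^2\le|k-k_*|$. Also $\Gamma\gtrsim\eps h^2$ by Lemma \ref{energy}. Therefore
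$$\eps|\Sigma(k)-\Sigma(k_*)|\lesssim\eta\,(\eps h^2)^{1/2}|k-k_*|^{1/2}\lesssim\eta\,(\Gamma+|k-k_*|).$$
This proves \eqref{lin}.

If $\Gamma=0$ we are in case (A), and \eqref{lin} shows that $k_*$ is the only zero of $F$ and is simple. Suppose $\Gamma>0$. By \eqref{lin}, every zero satisfies $|k-k_*+i\Gamma|\lesssim\eta\Gamma$. The disc $|k-k_*+i\Gamma|\le\Gamma/2$ does not meet the real axis, so $F$ is analytic on it. By Rouch\'e's theorem it contains exactly one zero. \qed

We say that we are \emph{away from the cut-offs} if $\big||\kappa_n|-m\pi\big|\ge c_1$ for all $n$ and some fixed $c_1>0$. Constants may then depend on $c_1$.

\begin{prop}\label{orders}
\begin{itemize}
\item[(i)] Away from the cut-offs, \eqref{simple} holds, with $\Z_1$ and $\zeta_n$ evaluated at $k=m\pi$.
\item[(ii)] The resonance $k_m^{(2)}$ is real if and only if $\kappa=0$ and $md\le2$.
\item[(iii)] For fixed $\ell$, as $\eps\to0$,
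$$\sup_\kappa|\Im k_m^{(2)}|\asymp\begin{cases}\eps^3|\ln\eps|&\text{if }md\notin\Z,\\ \eps^{5/2}&\text{if }md\in\Z.\end{cases}$$
\end{itemize}
\end{prop}

\pf (i) Here $W\asymp L$ and $\beta=L/\pi+O(1)$. The function $g_1$ is bounded. If $|\kappa|\le c_1/2$, it is also odd and has bounded derivative on $[-|\kappa|,|\kappa|]$. Thus $g_1=O(|\kappa|)$ and $\mu=O(|\kappa|/L)$. Since $|\kappa|\le|\kappa_n|$, we get $|\kappa_n-\mu|=|\kappa_n|(1+O(1/L))$. Replacing $k_*$ by $m\pi$ changes $\zeta_n$ by $O(h)$.

(ii) By Lemma \ref{energy}, $\Lambda(k_*)=0$ exactly when $\kappa=0$ and $k_*<b$. Since $0<m\pi-k_*\lesssim h$, the latter condition means $m\pi\le b$.

(iii) The upper bounds follow from $\Lambda\lesssim W$ and \eqref{W}. For the lower bounds we use $\Lambda\ge|w_j||v_j|^2$, valid for $j\in\Z_1$, together with
$$\beta v_j=\kappa_jL/\pi+\sum_{|n|\le N,\ n\ne j}(\kappa_j-\kappa_n)w_n+O(1),$$
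which follows from \eqref{bexp}. If $md\notin\Z$, choose $\kappa$ so that $\kappa_j=k_0-L^{-2}$. At $k_*$ the numbers $|w_j|$, $|\beta|$ and $|\beta v_j|$ are all $\asymp L$, so $\Lambda\gtrsim L$. If $md\in\Z$, choose $\kappa_j=k_0-\eps$. The order $j'=j-md$ has $\kappa_{j'}=\kappa_j-2m\pi$, so that $|\kappa_{j'}|-k_*\asymp\eps$. Its term dominates the sum. Hence $|w_j|$, $|\beta|$ and $|\beta v_j|$ are all $\asymp\eps^{-1/2}$, and $\Lambda\gtrsim\eps^{-1/2}$. \qed

These bounds cannot be made uniform in $d$. The exponent in \eqref{old} is reached when two cut-offs are placed exactly at $k_0$.

\begin{prop}\label{tuned}
Fix $\ell$ and an integer $j>m/2$. Let $d=2\pi j/k_0$ and $\kappa=0$. As $\eps\to0$, there is a resonance
$$k=k_0+e^{-i\pi/3}\big(4\sqrt2\,(m\pi)^{5/2}p^2/d\big)^{2/3}\eps^2\,(1+o(1)).$$
\end{prop}

\pf Here $d\to2j/m$ and $\kappa_{\pm j}=\pm k_0$. Put $k=k_0+\eps^2Z^2$, with $Z$ in a compact subset of the sector $|\arg Z|<\pi/4$, $Z\neq0$. The operator $\mathcal T$ preserves parity in $X$, so we restrict it to odd densities $\varphi=i\delta\phi_o+\varphi_0$, with $\varphi_0\in V_{00}$ odd. Remove the orders $\pm j$ and the logarithm from $G$. What remains is even, so by Lemma \ref{green} it is a constant plus a kernel of norm $O(\eps^2L)$. Constants annihilate odd densities. Hence
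$$B(\varphi,\psi)=(\sigma_o+\lambda/2)\delta\delta'+\langle\mathcal S\varphi_0,\check\varphi_0'\rangle+2w_j\hat\varphi(k_0)\hat\psi(k_0)+O(\eps^2L\|\varphi\|\|\psi\|).$$
We have $w_j=i(1+O(\eps))/(d\sqrt{2m\pi}\,\eps Z)$ and $\hat\varphi(k_0)=O(\eps\|\varphi\|)$, so the third term has norm $O(\eps)$. Eliminating $\varphi_0$ and dividing by $\eps$ leaves the analytic equation
$$\frac{Z^2}{4m\pi}+\frac{2i\,p^2(m\pi)^2}{d\sqrt{2m\pi}\,Z}+O(\eps L)=0 .$$
Without the error term it has a simple root with $\arg Z=-\pi/6$ and $|Z|^3=4\sqrt2(m\pi)^{5/2}p^2/d$. Rouch\'e's theorem completes the proof. \qed

\section{Fano resonance for the grating}\label{s4}

\subsection{Asymptotics of the scattered field}

In this section $k$ is real, $|k-k_0|\le\rho$, and $k$ is not a cut-off. We exclude grazing incidence by assuming $\zeta_\nu\gtrsim1$, which is automatic for $\nu=0$. Let $\varphi$ and $\tilde\varphi$ solve \eqref{bie} for the resonant and the other parity, and put $y_n=\frac12\hat\varphi(\kappa_n)$ and $\tilde y_n=\frac12\hat{\tilde\varphi}(\kappa_n)$. Taking the half-sum of the two fields gives
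\begin{equation}\label{rt}
t_n=(-1)^mw_n(y_n-\tilde y_n),\qquad r_n=\delta_{n\nu}-w_n(y_n+\tilde y_n),\qquad|T|=|w_\nu|^{1/2}\|y-\tilde y\|_w .
\end{equation}

\begin{lem}\label{amp}
Suppose $\kappa_\nu\ne0$. Then $\Lambda>0$, and with
$$E=\frac{k-k_*}{\gamma(k)},\qquad A_n=\frac1\beta+\frac{v_\nu v_n}{\Lambda\,(E+i)},$$
we have $\|y-A\|_w\lesssim\eta$ and $\|\tilde y\|_w\lesssim h$. If $\kappa_\nu=0$, the same estimates hold with $A_n=1/\beta$.
\end{lem}

\pf By \eqref{chi}, the vector $\hat\chi(\kappa_n)-1/\beta$ has norm $\lesssim h^2(|\beta|^{-1/2}+\Lambda^{1/2})\lesssim\eta$. If $\kappa_\nu=0$, then $\kappa=0$ and $\phi$ is odd. So $a_\nu=0$ and $\varphi=2\chi$ solves \eqref{bie}. At an embedded eigenvalue any other solution has the same far field, since then $a=0$.

Let $\kappa_\nu\ne0$. Then $\Lambda>0$ by Lemma \ref{energy}. For real $k$, \eqref{lin} shows that $\eps|F|\asymp|k-k_*|+\Gamma$ and
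$$\Re F=\frac{k-k_*}{4m\pi\eps}+O(\eta|F|).$$
Combining this with the formula for $\Im F$ in \eqref{rel}, we obtain
$$F=\eps^2p^2\Lambda\,(E+i)\,(1+O(\eta)).$$
We insert this and the first estimate of \eqref{rel} into \eqref{sol}. Since $|v_\nu|\lesssim\Lambda^{1/2}$, the vector $a_\nu a/F$ differs from $v_\nu v/(\Lambda(E+i))$ by $O(\eta)$ in norm.

For the other parity, $0<m\pi-k\lesssim h$ gives $\tilde\lambda\gtrsim h^{-2}$. Every term of $\tilde{\mathcal T}$ then has nonnegative real part, and by \eqref{der},
$$\Re\langle\tilde{\mathcal T}\psi,\bar\psi\rangle\gtrsim\|\psi\|^2+h^{-2}|\langle\psi,1\rangle|^2\gtrsim h^{-2}|\hat\psi(\kappa_\nu)|^2 .$$
So $\tilde{\mathcal T}$ is invertible. The real part of the identity $\langle\tilde{\mathcal T}\tilde\varphi,\overline{\tilde\varphi}\rangle=4\overline{\tilde y_\nu}$ gives $|\tilde y_\nu|\lesssim h^2$. Its imaginary part gives $\|\tilde y\|_w^2\le|\tilde y_\nu|\lesssim h^2$. \qed

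\begin{rmk}
By \eqref{phi} with $\xi=0$, the fluxes of the narrow mode through the two slits are $\langle\phi,1_\pm\rangle=\pm i/2+O(h)$. This is the opposition of phases observed numerically in \cite{lz}.
\end{rmk}

\subsection{The transmission line shape}

Let $M_r=\sum_{n\in\Z_1}|w_n|\kappa_n^r$ for $r=0,1,2$. Then $\Im\beta=M_0$ and $\Im g_1=M_1$.

\begin{thm}\label{fanothm}
Under the assumptions of Theorem \ref{main} and of this section, $|T|=T_0+O(\eta)$ uniformly in $k$, $\kappa$ and $\ell$. If $\kappa_\nu\ne0$, then
\begin{equation}\label{fanof}
T_0^2=\frac{|w_\nu|}{\Lambda}\left[\frac{M_0M_2-M_1^2}{|\beta|^2}+\frac{(\kappa_\nu-\Re\mu+E\Im\mu)^2}{1+E^2}\right].
\end{equation}
At normal incidence, $\kappa_\nu=0$, we have $T_0^2=|w_0|M_0/|\beta|^2$, which contains no resonant term.
\end{thm}

\pf By \eqref{rt} and Lemma \ref{amp}, we may take $T_0^2=|w_\nu|\|A\|_w^2$. This settles the case $\kappa_\nu=0$. Otherwise we split $A$ into its components along $v$ and orthogonal to $v$. Let $\mathbf 1$ be the vector of ones. The imaginary part of $\mu\beta=g_1$ reads $M_0\Re\mu+\Re\beta\,\Im\mu=M_1$. Hence
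$$(\mathbf 1,v)_w=M_1-\bar\mu M_0=\beta\Im\mu,$$
and
$$(A,v)_w=\Im\mu+\frac{\kappa_\nu-\mu}{E+i}=\frac{\kappa_\nu-\Re\mu+E\Im\mu}{E+i}.$$
The component of $A$ orthogonal to $v$ is that of $\mathbf 1/\beta$. Its squared norm is
$$\frac{M_0\Lambda-|M_1-\bar\mu M_0|^2}{\Lambda|\beta|^2}=\frac{M_0M_2-M_1^2}{\Lambda|\beta|^2}.$$
Adding $|(A,v)_w|^2/\Lambda$ gives \eqref{fanof}. \qed

When $\Im\mu\ne0$, the second term in \eqref{fanof} is a multiple of Fano's profile $(q+E)^2/(1+E^2)$, with $q=(\kappa_\nu-\Re\mu)/\Im\mu$. The first term is a background that does not interfere with the resonance, as in \cite{fc}. It vanishes exactly when a single order propagates. We now read off the peak and the dip. The use of the two parities to obtain exact zeros in (i) follows \cite{cn}; see also \cite{st}.

\begin{prop}
Suppose that we are away from the cut-offs, and evaluate $w_n$ and $M_r$ at $k=m\pi$.
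\begin{itemize}
\item[(i)] If $\Z_1=\{0\}$ and $\kappa\ne0$, there are real $k_R<k_T$ with $|T(k_R)|=0$ and $|T(k_T)|=1$, such that
$$k_T-k_*=O\big(\gamma(k_*)/L\big),\qquad k_*-k_R=4mp^2\kappa^2\eps^3L\,\big(1+O(1/L)\big).$$
\item[(ii)] If several orders propagate and $\kappa_\nu\ne0$, then over the interval $|k-k_0|\le\rho$,
$$\max|T|^2=\frac{|w_\nu|\kappa_\nu^2}{M_2}+O\Big(\frac1L\Big),\qquad
\min|T|^2=\frac{\pi^2|w_\nu|}{L^2}\Big(M_0-\frac{M_1^2}{M_2}+O\Big(\frac1L\Big)\Big).$$
At the ends of the interval, $|T|^2=\pi^2|w_\nu|L^{-2}(M_0+O(1/L))$. In particular $|T|$ does not vanish on the interval.
\end{itemize}
\end{prop}

\pf As in Proposition \ref{orders}(i), throughout the interval we have $\eta\asymp hL$ and
$$\beta=\frac L\pi+O(1),\qquad\mu=O\Big(\frac{|\kappa|}L\Big),\qquad\Im\mu=\frac{\pi M_1}L+O(L^{-2}),\qquad\Lambda=M_2\big(1+O(1/L)\big).$$

(i) Put $\varsigma=1-2w_0y_0$ and $\tilde\varsigma=1-2w_0\tilde y_0$. The imaginary part of $\langle\mathcal T\varphi,\bar\varphi\rangle=4\bar y_0$ gives $|\varsigma|=1$, and likewise $|\tilde\varsigma|=1$. By \eqref{rt}, $|T|=|\varsigma-\tilde\varsigma|/2$. The number $\beta v_0$ is real by \eqref{D1}, and $\Im\beta=|w_0|$. So Lemma \ref{amp} gives
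$$\varsigma=\frac{\bar\beta}\beta\cdot\frac{E-i}{E+i}+O(\eta),\qquad\tilde\varsigma=1+O(h).$$
Therefore $|T|=|\sin\vartheta|$ exactly, for a continuous real function
$$\vartheta(k)=\arg\beta+\arg(E+i)+O(\eta),\qquad\arg\beta=\frac{\pi|w_0|}L+O(L^{-2}).$$
Let $C$ be a large constant. Then $\vartheta-\pi/2$ changes sign between $E=-C/L$ and $E=C/L$. Likewise $\vartheta-\pi$ changes sign between the two values $E=-(L\pm C)/(\pi|w_0|)$. These values are taken in the interval, since $\gamma L\ll\rho$. The claims follow from $\gamma=4m\pi p^2\eps^3|w_0|\kappa^2(1+O(1/L))$.

(ii) Now $M_2\asymp1$ and $M_0M_2-M_1^2\asymp1$. Let $f=(\kappa_\nu-\Re\mu+E\Im\mu)/\sqrt{1+E^2}$. Then $f^2\le|\kappa_\nu-\mu|^2$ everywhere, and $f=\kappa_\nu-\Re\mu$ at $k_*$. This gives the maximum. At the ends $k_0\pm\rho$ we have $\pm E\gtrsim h^{-2}$, so $f=\pm\pi M_1/L+O(L^{-2})$. This gives the end values. It also shows that $f$ either changes sign or is $O(L^{-2})$ at the ends, which gives the minimum. \qed

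\appendix
\section{Asymptotic expansion of the Green function}

We prove Lemma \ref{green}. Set $u_0=w_0$ and
$$u_n=w_n-\frac1{2\pi|n|}+\frac\kappa{2\pi b\,n|n|}\qquad(n\ne0).$$
For $|n|>N$ we have $|\kappa_n|\ge2|k|$ and $w_n=(d\operatorname{sgn}(n)\kappa_n)^{-1}(1-k^2/\kappa_n^2)^{-1/2}$. So these $u_n$ are analytic and $O(|n|^{-3})$. For $|n|\le N$, the difference $u_n-w_n$ is analytic and bounded.

Call a function negligible if it satisfies the bound stated for $\varrho$. We use the classical series
$$\sum_{n\ne0}\frac{e^{in\theta}}{|n|}=-2\ln\Big|2\sin\frac\theta2\Big|,\qquad\sum_{n\ne0}\frac{e^{in\theta}}{n|n|}=-2i\int_0^\theta\ln\Big|2\sin\frac t2\Big|\,dt,$$
with $\theta=bx$. Up to a negligible function, they give
$$G(x)=e^{i\kappa x}\Big(-\frac1\pi(1-i\kappa x)\ln|bx|-\frac{i\kappa x}\pi\Big)+\sum_nu_ne^{i\kappa_nx}.$$
Since $e^{i\kappa x}(1-i\kappa x)=1+O(x^2)$, the first term is $-\frac1\pi\ln|bx|-\frac{i\kappa x}\pi$, again up to a negligible function.

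The sum $\sum_{|n|>N}u_n(e^{i\kappa_nx}-1-i\kappa_nx)$ is negligible as well. Indeed, it vanishes at $0$, and its derivative is
$$\lesssim\sum_{n\ge1}n^{-2}\min(1,n|x|)\lesssim|x|\ln(d/|x|).$$
The same holds for the finite sum $\sum_{|n|\le N}(u_n-w_n)(e^{i\kappa_nx}-1-i\kappa_nx)$. This proves the expansion, with
$$g_0=-\frac{\ln b}\pi+\sum_nu_n,\qquad g_1=-\frac\kappa\pi+\sum_n\kappa_nu_n .$$
Pairing $n$ with $-n$ turns these expressions into \eqref{g01}. \qed

\end{document}
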